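\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SSB}{\mathbb{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ssb}{\bm{s}}
\newcommand{\ee}{\bm{e}}
\newcommand{\ww}{\bm{w}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The dichotomy for subsymmetric sequences]{A compactness proof of the dichotomy for subsymmetric basic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B15, 46B45, 46A16}
\keywords{Subsymmetric basic sequence, symmetric basic sequence, quasi-Banach space, Garling spaces}

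\begin{abstract}
Albiac, Ansorena, Dilworth and Kutzarova proved that, in a quasi-Banach space with a subsymmetric basis, each subsymmetric basic sequence is equivalent to one generated by a seed or dominates a semi-normalized uniformly null block basic sequence. We give a short proof. Any finitely supported vector can be moved to the dyadic rationals, without changing the order of its coefficients, so that its $n$ largest coefficients lie over a fixed finite set. Once the blocks have been moved in this way, the two alternatives correspond to whether or not they have a norm-convergent subsequence.
\end{abstract}

\maketitle

\section{Introduction and background}

\noindent
A natural way to study a Banach space is to list, up to equivalence, its most regular basic sequences. Recall that a basic sequence is \emph{symmetric} if it is equivalent to each of its permutations, and \emph{subsymmetric} if it is unconditional and equivalent to each of its subsequences. The first property implies the second, and an example of Garling \cite{Garling} shows that the converse fails.

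For spaces with a symmetric basis, the standard approach to this classification goes back to the work of Altshuler, Casazza and Lin on Lorentz sequence spaces \cite{ACL}. One rearranges the coefficients of each block in decreasing order. The large coefficients then converge along a subsequence, and what remains tends to zero in the supremum norm. Versions for spreading models appear in the book of Beauzamy and Laprest\'e \cite{BL} and in \cite[Proposition~4.1]{AM}.

If the basis is only subsymmetric, rearranging changes the norm. Albiac, Ansorena, Dilworth and Kutzarova \cite{AADK} overcame this by introducing \emph{seeds}, which record both the sizes and the relative positions of the coefficients. Their main result is a dichotomy \cite[Theorem~2.13]{AADK}, restated as Theorem~\ref{thm:main} below. They used it to classify the subsymmetric basic sequences of the Garling spaces of \cite{AAW}. Later work includes spaces whose only subsymmetric basic sequence is not symmetric \cite{CDKM,DKSS}, but we know of no other proof of the general dichotomy.

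The proof in \cite{AADK} builds the seed one term at a time. For each $n$ it selects a subsequence along which the size of the $n$th largest coefficient converges and its relative position is constant. It then diagonalizes, transfers a tail estimate from the blocks to the limit seed, and compares the blocks with the seed through two successive perturbations.

The purpose of this note is to replace that construction with a substitute for the decreasing rearrangement. We extend the quasi-norm to vectors indexed by $\QQ$, and put the $n$th largest coefficient of a block at a point of the form $i/2^n$, respecting the order of the coordinates (Lemma~\ref{lem:place}). If the resulting vectors have a convergent subsequence, its limit is the seed. If they have none, their tails are not uniformly small in norm, and these tails form the uniformly null sequence. The only compactness principle needed is that a totally bounded sequence in a complete metric space has a convergent subsequence. The required decay of the tails of the seed is automatic, since they are the tails of a convergent series.

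Several ingredients are borrowed. Garling spaces over $\QQ$, and the coding of a seed by successive midpoints, occur in \cite[Section~3]{AADK}, where they serve to interpret the seed after the dichotomy has been proved. Our contribution is to apply the midpoint rule to the individual blocks, before taking any limit, and to exploit the bound it gives on the denominators. The use of the fundamental function, with $c_0$ as the exceptional case, follows \cite{AADK}. The reduction to block sequences is the gliding hump argument of Bessaga and Pe{\l}czy\'nski \cite{BP}, applied to differences as in \cite{AADK}.

Section~\ref{sec:dich} contains the proof, for real or complex quasi-Banach spaces. It uses no result of \cite{AADK}. In Section~\ref{sec:garling} we recover the classification for Garling spaces. Numbered references to \cite{AADK} follow its arXiv version.

We end with some notation. A sequence $(x_k)$ \emph{dominates} $(y_k)$ if there is $C$ such that $\norm{\sum c_ky_k}\le C\norm{\sum c_kx_k}$ for all finitely supported scalar sequences $(c_k)$. Two sequences are \emph{equivalent}, written $(x_k)\simeq(y_k)$, if each dominates the other. A sequence is \emph{semi-normalized} if its norms are bounded and bounded away from zero. Given a basis, we identify vectors with their families of coefficients, and $\norm{x}_\infty$ is the supremum of the moduli of the coefficients of $x$. Vectors are \emph{successive} if the support of each lies to the left of the support of the next. A \emph{block basic sequence} is a sequence of successive non-zero vectors, and it is \emph{uniformly null} if $\norm{x_k}_\infty\to0$. A \emph{$p$-norm}, $0<p\le1$, is a quasi-norm with $\norm{x+y}^p\le\norm{x}^p+\norm{y}^p$.

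\section{A dichotomy for subsymmetric basic sequences}\label{sec:dich}

\noindent
Let $\SSB$ be a quasi-Banach space with a subsymmetric basis $(\ssb_j)_{j=1}^\infty$. We adopt the usual normalization (see \cite{Ansorena}, and \cite{AABW} or \cite[Section~1]{AnM} for quasi-Banach spaces). For some $0<p\le1$, the space has an equivalent $p$-norm such that $\norm{\ssb_j}=1$ and
\begin{equation}\label{eq:norm}
\Bigl\lVert\sum_{j\in A}\gamma_ja_j\,\ssb_{\phi(j)}\Bigr\rVert\le\Bigl\lVert\sum_{j=1}^\infty a_j\,\ssb_j\Bigr\rVert
\end{equation}
whenever $A\subseteq\NN$ is finite, $\phi\colon A\to\NN$ is increasing and $|\gamma_j|\le1$. The dichotomy is unaffected by renorming, so we fix such a $p$-norm. It is monotone in the moduli of the coefficients. Applying \eqref{eq:norm} to $\phi$ and $\phi^{-1}$ shows that the norm of a finitely supported vector depends only on the list of its non-zero coefficients, read from left to right. We write
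\[
\Phi(n)=\norm{\ssb_1+\dots+\ssb_n}
\]
for the \emph{fundamental function}, which is non-decreasing.

The first two lemmas are standard, and we prove them for completeness.

\begin{lemma}\label{lem:pert}
Let $(x_k)$ be a subsymmetric basic sequence in a complete $p$-normed space. Then $(x_k)$ is semi-normalized. If $\norm{x_k-y_k}\to0$, then some subsequence of $(y_k)$ is equivalent to $(x_k)$.
\end{lemma}

\begin{proof}
If $(x_k)$ were not semi-normalized, there would be an increasing $\phi$ with $\norm{x_{\phi(k)}}/\norm{x_k}$ tending to $0$ or $\infty$, contradicting $(x_{\phi(k)})\simeq(x_k)$. Since $(x_k)$ is also basic, there is $K$ with $\max_k|c_k|\le K\norm{\sum c_kx_k}$. Choose $k_1<k_2<\cdots$ with $\sum_r\norm{x_{k_r}-y_{k_r}}^p\le K^{-p}/2$. Then
\[
\Bigl\lVert\sum_r c_r(x_{k_r}-y_{k_r})\Bigr\rVert^p\le\frac12\Bigl\lVert\sum_r c_rx_{k_r}\Bigr\rVert^p,
\]
so $(y_{k_r})\simeq(x_{k_r})\simeq(x_k)$.
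\end{proof}

\begin{lemma}\label{lem:block}
Every subsymmetric basic sequence $(x_k)$ in $\SSB$ is equivalent to a block basic sequence with non-negative coefficients.
\end{lemma}

\begin{proof}
Let $S_N$ be the projection on the first $N$ coordinates. For each $N$, the sequence $(S_Nx_k)_k$ is bounded in a finite-dimensional space. So we can choose $k_1<l_1<k_2<l_2<\cdots$ and $0=N_0<N_1<\cdots$ recursively such that the vectors $z_r=x_{k_r}-x_{l_r}$ satisfy
\[
\norm{S_{N_{r-1}}z_r}<1/r\quad\text{and}\quad\norm{z_r-S_{N_r}z_r}<1/r.
\]
The sequence $(z_r)$ dominates $(x_{k_r})\simeq(x_r)$ by unconditionality, and it is dominated by $(x_r)$ because both $(x_{k_r})$ and $(x_{l_r})$ are. Thus $(z_r)\simeq(x_r)$. By Lemma~\ref{lem:pert}, a subsequence of $(S_{N_r}z_r-S_{N_{r-1}}z_r)$ is equivalent to $(x_r)$. Now replace all coefficients with their moduli.
\end{proof}

\subsection{Vectors indexed by the rationals}
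Let $(\ee_q)_{q\in\QQ}$ be the unit vectors of $c_{00}(\QQ)$. The formula
\[
\Bigl\lVert\sum_{j=1}^na_j\,\ee_{q_j}\Bigr\rVert=\Bigl\lVert\sum_{j=1}^na_j\,\ssb_j\Bigr\rVert,\qquad q_1<\dots<q_n,
\]
defines a monotone $p$-norm on $c_{00}(\QQ)$; it is consistent because inserting zero coefficients does not alter the norm of $\SSB$. We denote the completion by $\SSB(\QQ)$. Coordinate projections are contractions, so $(\ee_q)$ is an unconditional basis of $\SSB(\QQ)$. The translation $T\ee_q=\ee_{q+1}$ is an isometry.

Two finitely supported vectors, each in $\SSB$ or in $\SSB(\QQ)$, are \emph{copies} of one another if they have the same non-zero coefficients in the same order. Copies have the same norm. Hence:
\begin{equation}\label{eq:copy}
\parbox{0.8\textwidth}{\emph{If $(x_k)$ and $(y_k)$ are sequences of successive vectors and $y_k$ is a copy of $x_k$ for all $k$, then $(x_k)\simeq(y_k)$.}}
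\end{equation}

Put $D_n=\{i/2^n\colon i=1,\dots,2^n-1\}$, and let $P_n$ be the coordinate projection of $\SSB(\QQ)$ on this finite set. The next lemma is the key to the proof.

\begin{lemma}\label{lem:place}
Every finitely supported $x\in\SSB$ has a copy $y\in\SSB(\QQ)$, supported in $(0,1)$, such that
\[
\norm{y-P_ny}_\infty\le\frac{\norm{x}}{\Phi(n)}\qquad\text{for all }n\in\NN.
\]
\end{lemma}

\begin{proof}
Write $x=\sum_{i=1}^Nb_i\,\ssb_{j_i}$ with distinct $j_i$ and $|b_1|\ge\dots\ge|b_N|$. We choose points $r_i\in D_i$, one at a time, so that $r_1,\dots,r_N$ are in the same relative order as $j_1,\dots,j_N$. This is possible because $r_1,\dots,r_{i-1}$ cut $(0,1)$ into intervals whose endpoints are multiples of $2^{-(i-1)}$, so the midpoint of each interval belongs to $D_i$.

Then $y=\sum_ib_i\,\ee_{r_i}$ is a copy of $x$. If $r_i\notin D_n$, then $i>n$, so $x$ has at least $n$ coefficients of modulus at least $|b_i|$. Therefore $|b_i|\,\Phi(n)\le\norm{x}$.
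\end{proof}

\subsection{Basic sequences generated by a seed}
We recall the terminology of \cite{AADK}, in which the dichotomy is stated.

\begin{definition}
A \emph{positioning} is a sequence of integers $\eta=(d_n)_{n=1}^\infty$ with $1\le d_n\le n$. It is a rule for arranging $1,2,3,\dots$ in a row: at step $n$, the number $n$ is inserted in place $d_n$. Let $\pi_n(j)$ be the place of $j$ after $n$ steps. Thus $\pi_n(n)=d_n$, and for $j<n$ the place $\pi_n(j)$ is $\pi_{n-1}(j)$ if $\pi_{n-1}(j)<d_n$ and $\pi_{n-1}(j)+1$ otherwise.

A \emph{seed} is a pair $(f,\eta)$, where $f=(a_n)_{n=1}^\infty$ is a scalar sequence and $\eta$ is a positioning. It is called non-negative or non-increasing when $f$ is. We set
\[
u_n=\sum_{j=1}^na_j\,\ssb_{\pi_n(j)},\qquad
E_\infty[f,\eta]=\inf_m\,\sup_{n>m}\Bigl\lVert\sum_{j=m+1}^na_j\,\ssb_{\pi_n(j)}\Bigr\rVert.
\]
Suppose that $a_1\ne0$ and that $\nu=(n_k)$ is an increasing sequence in $\NN$. Then $\BB[f,\eta,\nu]$ is the block basic sequence whose $k$th term is $u_{n_k}$ moved $n_1+\dots+n_{k-1}$ places to the right. We say that it is \emph{generated by} $(f,\eta)$.
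\end{definition}

A seed can be read off from a single vector of $\SSB(\QQ)$.

\begin{lemma}\label{lem:seed}
Let $y\in\SSB(\QQ)$ be non-zero, non-negative and supported in $(0,1)$. There is a non-negative and non-increasing seed $(f,\eta)$, with $a_1>0$ and $E_\infty[f,\eta]=0$, whose vectors $u_n$ have copies $v_n$ that are supported in $(0,1)$ and converge to $y$.
\end{lemma}

\begin{proof}
Only finitely many coefficients of $y$ exceed any given positive number. So we can write $y=\sum_{j=1}^\infty a_j\,\ee_{q_j}$ with distinct $q_j\in(0,1)$ and $a_1\ge a_2\ge\dots\ge0$, appending zero terms if the support is finite. Put
\[
f=(a_n),\qquad d_n=|\{j\le n\colon q_j\le q_n\}|,\qquad v_n=\sum_{j=1}^na_j\,\ee_{q_j}.
\]
By induction on $n$, the place $\pi_n(j)$ is the rank of $q_j$ among $q_1,\dots,q_n$. Hence $v_n$ is a copy of $u_n$, and $v_n-v_m$ is a copy of $\sum_{j=m+1}^na_j\,\ssb_{\pi_n(j)}$. Since $v_n\to y$, we get $E_\infty[f,\eta]=\inf_m\sup_{n>m}\norm{v_n-v_m}=0$.
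\end{proof}

\subsection{The dichotomy theorem}

\begin{theorem}[{\cite[Theorem~2.13]{AADK}}]\label{thm:main}
Let $\SSB$ be a quasi-Banach space with a subsymmetric basis. Every subsymmetric basic sequence $\BB$ in $\SSB$ satisfies at least one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\BB$ is equivalent to a subsymmetric basic sequence generated by a non-negative and non-increasing seed $(f,\eta)$ with $E_\infty[f,\eta]=0$.
\item $\BB$ is equivalent to a block basic sequence and dominates a semi-normalized uniformly null block basic sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:block}, $\BB$ is equivalent to a non-negative block basic sequence $(x_k)$, which is subsymmetric and hence semi-normalized. Let $y_k$ be the copy of $x_k$ given by Lemma~\ref{lem:place}. If $\Phi$ is bounded, then $\norm{\cdot}$ is equivalent to $\norm{\cdot}_\infty$, so $(x_k)\simeq(\ssb_k)$. In that event we take $x_k=\ssb_k$ and $y_k=\ee_{1/2}$ for all $k$.

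\smallskip
\emph{Case 1: $(y_k)$ has a convergent subsequence.} By subsymmetry we may assume that $y_k\to y$. The limit is non-zero, non-negative and supported in $(0,1)$. Take $(f,\eta)$ and $(v_n)$ from Lemma~\ref{lem:seed}. We have $(T^ky_k)\simeq\BB$ by \eqref{eq:copy}, and
\[
\norm{T^ky_k-T^kv_k}=\norm{y_k-v_k}\to0.
\]
Lemma~\ref{lem:pert} and \eqref{eq:copy} give an increasing sequence $\nu=(n_k)$ such that
\[
\BB\simeq(T^{n_k}v_{n_k})\simeq\BB[f,\eta,\nu].
\]
In particular $\BB[f,\eta,\nu]$ is subsymmetric, and (a) holds.

\smallskip
\emph{Case 2: $(y_k)$ has no convergent subsequence.} Then $\Phi(n)\to\infty$ by our initial choice, and $\{y_k\}$ is not totally bounded. On the other hand, $\{P_ny_k\colon k\in\NN\}$ is totally bounded for each $n$, because $P_n$ has finite rank. So there is $\delta>0$ such that, for every $n$, we have $\norm{y_k-P_ny_k}>\delta$ for infinitely many $k$. Choose $k_1<k_2<\cdots$ with $\norm{y_{k_n}-P_ny_{k_n}}>\delta$, and let $z_n$ be the coordinate projection of $x_{k_n}$ that corresponds to $y_{k_n}-P_ny_{k_n}$. With $C=\sup_k\norm{x_k}$, Lemma~\ref{lem:place} gives
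\[
\delta<\norm{z_n}\le C,\qquad\norm{z_n}_\infty\le\frac{C}{\Phi(n)}\to0.
\]
By monotonicity of the norm, the block basic sequence $(z_n)$ is dominated by $(x_{k_n})\simeq\BB$. Thus (b) holds.
\end{proof}

The proof also yields a form of the dichotomy that does not mention seeds.

\begin{corollary}\label{cor:translates}
If $y\in\SSB(\QQ)$ is non-zero and supported in $(0,1)$, then $(T^ky)_{k=1}^\infty$ is equivalent to a subsymmetric block basic sequence of $\SSB$. Conversely, every subsymmetric basic sequence of $\SSB$ is equivalent to such a sequence of translates or satisfies Theorem~\ref{thm:main}\,\textup{(b)}.
\end{corollary}

\begin{proof}
The translates are disjointly supported, so they form an unconditional basic sequence. They are isometrically equivalent to each of their subsequences: this is clear for finitely supported $y$, and it passes to limits. Let $v_k\to y$ be finitely supported in $(0,1)$. By Lemma~\ref{lem:pert}, $(T^ky)$ is equivalent to a subsequence of $(T^kv_k)$, and hence, by \eqref{eq:copy}, to a block basic sequence of $\SSB$. For the converse, in Case~1 apply Lemma~\ref{lem:pert} to $(T^ky_k)$ and $(T^ky)$.
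\end{proof}

\subsection{The case when the basis is symmetric}
If $(\ssb_j)$ is symmetric, the $p$-norm can be chosen so that \eqref{eq:norm} holds for every one-to-one $\phi$ (see \cite[Section~1]{AnM}). A block basic sequence is \emph{generated by the vector} $\sum a_j\ssb_j\in\SSB$ if it is generated by the seed formed by $(a_j)$ and the positioning $\eta_0=(n)_{n=1}^\infty$.

\begin{corollary}[{\cite[Theorem~2.16]{AADK}}]
Suppose that the basis of $\SSB$ is symmetric, and that $\BB$ is a subsymmetric basic sequence in $\SSB$ that fails Theorem~\ref{thm:main}\,\textup{(b)}. Then $\BB$ is symmetric and is equivalent to a block basic sequence generated by a vector.
\end{corollary}

\begin{proof}
We are in Case~1, and the order of the coefficients no longer affects the norm of $\SSB$ or $\SSB(\QQ)$. Therefore $(T^ky)\simeq\BB$ is symmetric, the series $\sum a_j\ssb_j$ converges because $\sum a_j\ee_{q_j}$ does, and $\BB[f,\eta,\nu]\simeq\BB[f,\eta_0,\nu]$.
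\end{proof}

\section{Subsymmetric basic sequences in Garling sequence spaces}\label{sec:garling}

\noindent
From now on $0<p<\infty$, and $\ww=(w_i)\in c_0\setminus\ell_1$ is a non-increasing positive weight with $w_1=1$. The Garling space $g(\ww,p)$ consists of the sequences $x=(a_j)$ for which
\begin{equation}\label{eq:garling}
\norm{x}^p=\sup\Bigl\{\sum_{i=1}^N|a_{j_i}|^pw_i\colon N\in\NN,\ j_1<\dots<j_N\Bigr\}
\end{equation}
is finite. The unit vectors form a basis: see \cite{AAW} for $p\ge1$, and use the map $x\mapsto|x|^p$ for $p<1$. The quasi-norm is a $\min\{1,p\}$-norm satisfying \eqref{eq:norm}. For $\SSB=g(\ww,p)$, the space $\SSB(\QQ)$ is the completion of $c_{00}(\QQ)$ under \eqref{eq:garling} with rational indices, denoted $g_0(\QQ,\ww,p)$ in \cite{AADK}. Corollary~\ref{cor:translates} and two estimates from \cite{AAW} now give the classification in \cite[Theorem~3.8]{AADK}, with no need to pass through seeds.

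\begin{theorem}
Up to equivalence, the subsymmetric basic sequences of $g(\ww,p)$ are exactly the unit vector basis of $\ell_p$ and the sequences $(T^ky)_{k=1}^\infty$, where $y\in g_0(\QQ,\ww,p)$ is non-zero and supported in $(0,1)$.
\end{theorem}

\begin{proof}
By \eqref{eq:garling}, $\norm{\cdot}^p$ is subadditive on disjointly supported vectors. So the basis of $\ell_p$ dominates every bounded block basic sequence.

Next let $(z_n)$ be a semi-normalized uniformly null block basic sequence. Pass to a subsequence with $L_n\norm{z_n}_\infty^p\le\norm{z_n}^p/2$, where $L_n=\sum_{m<n}|\supp z_m|$. In each $\supp z_n$ choose indices at which the supremum defining $\norm{z_n}^p$ is attained, and concatenate these groups of indices. The weights attached to the $n$th group are shifted by at most $L_n$ places, and $\sum_i(w_i-w_{i+L_n})\le L_n$. Hence
\[
\Bigl\lVert\sum_nc_nz_n\Bigr\rVert^p\ge\sum_n|c_n|^p\bigl(\norm{z_n}^p-L_n\norm{z_n}_\infty^p\bigr)\ge\frac12\sum_n|c_n|^p\norm{z_n}^p.
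\]

These two estimates show that a subsymmetric sequence satisfying Theorem~\ref{thm:main}\,(b) is equivalent to the basis of $\ell_p$. They also show that this basis occurs, since normalized blocks with constant coefficients and increasing lengths are uniformly null when $\ww\notin\ell_1$. Corollary~\ref{cor:translates} gives the rest.
\end{proof}

The further results that none of the sequences $(T^ky)$ is symmetric, and that they include a continuum of non-equivalent ones, are proved in \cite[Section~3]{AADK}. We do not reprove them here.

\begin{thebibliography}{99}

\bibitem{AABW}
F.~Albiac, J.~L. Ansorena, P.~M. Bern\'a and P.~Wojtaszczyk, \emph{Greedy approximation for biorthogonal systems in quasi-Banach spaces}, Dissertationes Math. \textbf{560} (2021), 1--88.

\bibitem{AADK}
F.~Albiac, J.~L. Ansorena, S.~J. Dilworth and D.~Kutzarova, \emph{A dichotomy for subsymmetric basic sequences with applications to Garling spaces}, Trans. Amer. Math. Soc. \textbf{374} (2021), 2079--2106; arXiv:1910.02414.

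\bibitem{AAW}
F.~Albiac, J.~L. Ansorena and B.~Wallis, \emph{Garling sequence spaces}, J. London Math. Soc. (2) \textbf{98} (2018), 204--222.

\bibitem{ACL}
Z.~Altshuler, P.~G. Casazza and B.-L. Lin, \emph{On symmetric basic sequences in Lorentz sequence spaces}, Israel J. Math. \textbf{15} (1973), 140--155.

\bibitem{Ansorena}
J.~L. Ansorena, \emph{A note on subsymmetric renormings of Banach spaces}, Quaest. Math. \textbf{41} (2018), 615--628.

\bibitem{AnM}
J.~L. Ansorena and A.~Marcos, \emph{Remarks about symmetry-type conditions of conditional bases of Banach spaces}, arXiv:2601.15784.

\bibitem{AM}
S.~A. Argyros and P.~Motakis, \emph{Examples of $k$-iterated spreading models}, arXiv:1105.2714.

\bibitem{BL}
B.~Beauzamy and J.-T. Laprest\'e, \emph{Mod\`eles \'etal\'es des espaces de Banach}, Hermann, Paris, 1984.

\bibitem{BP}
C.~Bessaga and A.~Pe{\l}czy\'nski, \emph{On bases and unconditional convergence of series in Banach spaces}, Studia Math. \textbf{17} (1958), 151--164.

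\bibitem{CDKM}
P.~G. Casazza, S.~J. Dilworth, D.~Kutzarova and P.~Motakis, \emph{On uniqueness and plentitude of subsymmetric sequences}, Israel J. Math. (2022).

\bibitem{DKSS}
S.~J. Dilworth, D.~Kutzarova, B.~Sar{\i} and S.~Stankov, \emph{Duals of Tirilman spaces have unique subsymmetric basic sequences}, arXiv:2210.15744.

\bibitem{Garling}
D.~J.~H. Garling, \emph{Symmetric bases of locally convex spaces}, Studia Math. \textbf{30} (1968), 163--181.

\end{thebibliography}

\end{document}
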